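\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Br}{\mathbf{Br}}
\newcommand{\HA}{\mathbf{HA}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Up}{{\sf Up}}
\newcommand{\Pow}{{\sf P}}
\newcommand{\up}{{\uparrow}}
\let\le\leqslant
\let\ge\geqslant

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[The Neumann--Shmel'kin Theorem]{The Neumann--Shmel'kin Theorem for Brouwerian algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

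\begin{abstract}
We prove that the proper varieties of Brouwerian algebras form a free monoid under the Mal'cev product, thus settling the freeness problem for the monoid introduced by K\"ohler in 1975. The role of wreath products is played by a local embedding theorem for Artin gluings. We deduce a unique factorization for every proper variety of Heyting algebras, and prove analogous freeness theorems for generalized interior algebras and for potent residuated lattices. We also show that a product of proper varieties of Brouwerian algebras has the finite model property, or is decidable, exactly when its factors are so, whereas a product of finitely based varieties need not be finitely based.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A classical theorem of B.~H.~Neumann, H.~Neumann, and P.~M.~Neumann \cite{NNN62} and of Shmel'kin \cite{Shm63} states that every proper variety of groups is, in exactly one way, a product of indecomposable varieties. We prove that the same is true of Brouwerian algebras, the algebras of positive intuitionistic logic. The \emph{product} $\V\W$ of two varieties of Brouwerian algebras consists of the algebras $A$ having a filter $F$ such that
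\[
F\in\V \quad\mbox{and}\quad A/F\in\W.
\]
This is an instance of the product of classes defined by Mal'cev \cite{Mal67}, which has been studied for several kinds of ordered algebras:
\begin{itemize}
\item For lattice-ordered groups, the proper varieties form a free monoid \cite{GHM80}.
\item For Brouwerian algebras, the monoid of varieties was introduced and investigated by K\"ohler \cite{Koh75}.
\item For generalized interior algebras, the modal counterpart of Brouwerian algebras, it was investigated by Blok and K\"ohler \cite{BK78}.
\item For Brouwerian semilattices, where $\vee$ is dropped from the signature, K\"ohler \cite{Koh78} proved that the monoid is free.
\end{itemize}

The papers \cite{Koh75,BK78,Koh78} are the closest to ours. To our knowledge, the freeness results that came out of them are confined to locally finite varieties, and the problem for arbitrary varieties of Brouwerian algebras has remained open.\footnote{We were unable to check this account against the full texts of these three papers. None of our proofs depends on them.} For Brouwerian semilattices local finiteness is no restriction, by Diego's Theorem \cite{Die66}. Once $\vee$ is present it is a serious one, since a variety need not even be generated by its finite members.

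Our proof has the same outline as the one for groups (see \cite[Ch.~2]{Neu67}), in that freeness is derived from a division property and a cancellation law. For groups, both rest on the embedding of an arbitrary extension into a wreath product. We show instead that every finite part of an extension of Brouwerian algebras embeds into an Artin gluing, and that the quotient can be changed in the process. This suffices for arguments about equations, and it needs no finiteness assumption on the varieties.

The method gives more than freeness. It yields a unique factorization of every proper variety of Heyting algebras, and hence of every superintuitionistic logic other than intuitionistic logic itself. It also reduces the equations of a product effectively to those of its factors. It follows that the finite model property and decidability pass from the factors to the product and back. A finite basis passes to the factors but not to the product; for groups, products of finitely based varieties without a finite basis can be found in \cite{Kle74}.

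The remaining sections proceed in the following order. Section~\ref{sec:products} collects the elementary properties of the product. Section~\ref{sec:gluing} contains the embedding results, from which the main theorem is derived in Section~\ref{sec:free}. Section~\ref{sec:heyting} treats Heyting algebras, and Section~\ref{sec:transfer} compares a product with its factors. In Section~\ref{sec:modal} we prove freeness for the varieties of generalized interior algebras that omit the algebra of some finite poset; these include all locally finite varieties. In Section~\ref{sec:res} we prove it for the potent varieties of commutative integral residuated lattices. Section~\ref{sec:examples} gives examples, among them two finitely based varieties whose product is not finitely based.

\section{Products of varieties of Brouwerian algebras}\label{sec:products}

The material of this section is standard (cf.~\cite{Mal67,Koh75}). We include the short proofs because we will reuse them in other signatures.

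\begin{definition}
A \emph{Brouwerian algebra} is an algebra $(A,\wedge,\vee,\to,1)$ such that $(A,\wedge,\vee)$ is a lattice with top $1$, and $a\wedge b\le c$ iff $a\le b\to c$. We write $\Br$ for the variety of all Brouwerian algebras, $\T$ for the trivial variety, and $\B$ for the variety generated by the two-element algebra. A subvariety of $\Br$ is \emph{proper} if it differs from $\Br$.
\end{definition}

We call a term $t$ a \emph{law} of an algebra or variety if $t=1$ holds there. Otherwise we say that $t$ \emph{fails} there.

\begin{remark}\label{rem:basic}
We use the following well-known facts.
\begin{enumerate}
\item Brouwerian algebras are distributive lattices, and every equation is equivalent to one of the form $t=1$.
\item Congruences correspond to filters. The \emph{kernel} of a homomorphism $h$ is the filter $h^{-1}(1)$, and $h(a)\le h(b)$ iff $a\to b$ is in the kernel. If $h$ is onto, then it maps filters to filters, and a filter containing the kernel is the preimage of its image.
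\item Filters are subalgebras, and a filter of a filter of $A$ is a filter of $A$. Since $A$ is the directed union of its principal filters $\up a$, every variety is generated by those of its members that have a least element.
\item The upsets of a poset $X$ form a Brouwerian algebra $\Up(X)$, which embeds into $\prod_{x\in X}\Up(\up x)$. If $U$ is an upset, then the principal filter generated by $U$ is isomorphic to $\Up(X\setminus U)$, and the quotient by it is isomorphic to $\Up(U)$.
\item The algebras $\Up(X)$ with $X$ finite generate $\Br$. Viewed as Heyting algebras, they generate the variety $\HA$ of all Heyting algebras (see \cite{MT46,CZ97}).
\end{enumerate}
\end{remark}

\begin{definition}
An \emph{extension of $A$ by $C$} is an algebra $G$ together with an onto homomorphism $\pi:G\to C$ whose kernel is isomorphic to $A$. For varieties $\V$ and $\W$, the \emph{product} $\V\W$ is the class of extensions of members of $\V$ by members of $\W$. The \emph{verbal filter} $\W(A)$ is the filter of $A$ generated by all values of laws of $\W$.
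\end{definition}

Thus, $\W(A)$ is the least filter of $A$ whose quotient belongs to $\W$.

\begin{lemma}\label{lem:verbal}
Let $\U,\V,\W$ be varieties.
\begin{enumerate}
\item If $h:A\to B$ is a homomorphism, then $h(\W(A))\subseteq\W(B)$, with equality if $h$ is onto.
\item $\W(A\times B)=\W(A)\times\W(B)$.
\item $A\in\V\W$ iff $\W(A)\in\V$.
\item $\V\W$ is a variety, $(\V\W)(A)=\V(\W(A))$, and $(\U\V)\W=\U(\V\W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A homomorphism maps values of a term to values of that term. If $h$ is onto, then $h(\W(A))$ is a filter containing all values in $B$ of laws of $\W$.

(2) Each filter of $A\times B$ is the product of its two projections, so (1) applies.

(3) If $F\in\V$ and $A/F\in\W$, then $\W(A)$ is a subalgebra of $F$. The converse is clear.

(4) Closure under direct products follows from the definition. Closure under subalgebras and homomorphic images follows from (1) and (3). Let $q:A\to A/F$ be a quotient map. By (1) and (3), $A/F\in\V\W$ iff $q(\V(\W(A)))=\{1\}$, that is, iff $\V(\W(A))\subseteq F$. This gives the formula for $(\V\W)(A)$. Consequently, both $(\U\V)\W$ and $\U(\V\W)$ consist of the algebras $A$ with $\U(\V(\W(A)))=\{1\}$.
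\end{proof}

The subvarieties of $\Br$ therefore form a monoid with unit $\T$ and zero $\Br$. The product is order-preserving in each argument, and so contains both of its factors.

\begin{lemma}\label{lem:powers}
Every nontrivial variety contains $\B$. If $X$ is a finite poset whose chains have at most $n$ elements, then $\Up(X)\in\B^n$. Hence no proper variety contains $\B^n$ for all $n$.
\end{lemma}

\begin{proof}
If $a\ne1$, then $\{a,1\}$ is a two-element subalgebra. By Remark~\ref{rem:basic}(4), $\Up(X)$ is an extension of $\Up(X\setminus\max X)$ by $\Up(\max X)\in\B$, so the second claim follows by induction on $n$. The third then follows from Remark~\ref{rem:basic}(5).
\end{proof}

\section{Glued extensions}\label{sec:gluing}

We build extensions by the familiar construction known as Artin gluing \cite{Wra74}; a closely related construction for implicative semilattices appears in \cite{Nem65}.

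\begin{definition}
Let $A$ and $C$ be Brouwerian algebras. A \emph{gluing map} is a map $\varphi:C\to A$ preserving $\wedge$ and $1$. We set
\[
A\rtimes_\varphi C=\{(a,c)\in A\times C\mid a\le\varphi(c)\}.
\]
\end{definition}

\begin{lemma}\label{lem:glue}
$A\rtimes_\varphi C$ is a Brouwerian algebra in which $\wedge,\vee,1$ are computed coordinatewise and
\[
(a,c)\to(b,d)=\big((a\to b)\wedge\varphi(c\to d),\ c\to d\big).
\]
The second projection $\pi$ makes it an extension of $A$ by $C$.
\end{lemma}

\begin{proof}
Since $\varphi$ preserves $\wedge$ and $1$, it is order-preserving, and $A\rtimes_\varphi C$ is a sublattice of $A\times C$ containing $(1,1)$. We have $(x,y)\wedge(a,c)\le(b,d)$ iff $x\le a\to b$ and $y\le c\to d$. If $x\le\varphi(y)$, the last inequality implies $x\le\varphi(c\to d)$. This gives the formula for $\to$. The kernel of $\pi$ is $A\times\{1\}$.
\end{proof}

The next lemma is the key to the paper. It combines the McKinsey--Tarski device of redefining an operation from a finite sublattice \cite{MT46} with the usual way of extending a meet-preserving map into a distributive lattice (cf.~\cite{HK71}). Note that $h$ need not be onto, and its kernel need not be principal.

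\begin{lemma}\label{lem:partial}
Let $h:E\to C$ be a homomorphism, $S$ a finite sublattice of $E$ containing $1$, and $f\in E$. Suppose that for all $x,y\in S$,
\begin{equation}\label{eq:f}\tag{$\ast$}
h(x)\le h(y)\quad\mbox{implies}\quad f\le x\to y.
\end{equation}
Define $\varphi:C\to\up f$ by
\[
\varphi(c)=f\vee\bigvee\{f\to x\mid x\in S,\ h(x)\le c\}.
\]
\begin{enumerate}
\item $\varphi$ is a gluing map, and $\varphi(h(x))=f\vee(f\to x)$ for $x\in S$.
\item The map $\iota(x)=(x\vee f,h(x))$ sends $S$ into $\up f\rtimes_\varphi C$ and preserves $\wedge,\vee,1$. If $x,y,x\to y\in S$, then $\iota(x\to y)=\iota(x)\to\iota(y)$.
\item If $x\in S$ and $\iota(x)=1$, then $x=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $\varphi$ is order-preserving, and $\varphi(1)\ge f\to1=1$. By distributivity, $\varphi(c)\wedge\varphi(d)$ is the join of $f$ and the elements
\[
(f\to x)\wedge(f\to y)=f\to(x\wedge y)
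\]
where $x,y\in S$, $h(x)\le c$, and $h(y)\le d$. Since $x\wedge y\in S$ and $h(x\wedge y)\le c\wedge d$, each of these is below $\varphi(c\wedge d)$. Thus, $\varphi$ is a gluing map. If $x,y\in S$ and $h(y)\le h(x)$, then $f\wedge y\le x$ by \eqref{eq:f}, so $f\to y\le f\to x$. This gives the value of $\varphi(h(x))$.

(2) By (1), $x\vee f\le\varphi(h(x))$. By distributivity, $\iota$ preserves $\wedge,\vee,1$. Let $x,y,x\to y\in S$. The second coordinate of $\iota(x)\to\iota(y)$ is $h(x\to y)$. Its first coordinate is
\begin{align*}
&\big((x\vee f)\to(y\vee f)\big)\wedge\varphi(h(x\to y))\\
&\qquad=\big(x\to(y\vee f)\big)\wedge\big(f\vee(x\to(f\to y))\big)\\
&\qquad=f\vee\big(x\to((y\vee f)\wedge(f\to y))\big)\\
&\qquad=f\vee(x\to y).
\end{align*}
The second equality holds because $f\le x\to(y\vee f)$, and the third because $(y\vee f)\wedge(f\to y)=y$.

(3) If $\iota(x)=1$, then $h(1)\le h(x)$, so $f\le x$ by \eqref{eq:f}. Therefore, $x=x\vee f=1$.
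\end{proof}

\begin{theorem}[Local Embedding Theorem]\label{thm:local}
Let $\V$ be a variety, and let $\Z$ be the variety generated by a nonempty class $\mathcal C$ that is closed under binary direct products. If a term $t$ fails in $\V\Z$, then it fails in some $A\rtimes_\varphi C$ where $C\in\mathcal C$ and $A\in\V$ has a least element.
\end{theorem}

\begin{proof}
Let $E$ be the free algebra of $\V\Z$ on the variables of $t$, so the value of $t$ in $E$ is not $1$. Let $S$ be the sublattice of $E$ generated by $1$ and the values of the subterms of $t$. By distributivity, $S$ is finite.

Suppose $x,y\in S$ and $x\to y\notin\Z(E)$. A term representing $x\to y$ is then not a law of $\Z$, so it fails in a member of $\mathcal C$. Since $\mathcal C\subseteq\V\Z$, there is a homomorphism from $E$ to a member of $\mathcal C$ that does not send $x\to y$ to $1$. Taking the product of these finitely many homomorphisms (or any homomorphism into a member of $\mathcal C$, if there is no such pair), we obtain $C\in\mathcal C$ and $h:E\to C$ such that for $x,y\in S$,
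\[
h(x)\le h(y)\quad\mbox{implies}\quad x\to y\in\Z(E).
\]
Let $f$ be the meet of those $x\to y$ with $x,y\in S$ that lie in $\Z(E)$. Then \eqref{eq:f} holds. Moreover, $A=\up f$ belongs to $\V$ because it is a subalgebra of $\Z(E)\in\V$.

Take $\varphi$ and $\iota$ from Lemma~\ref{lem:partial}, and assign to each variable the $\iota$-image of the corresponding generator. By Lemma~\ref{lem:partial}(2) and induction, the value in $A\rtimes_\varphi C$ of each subterm of $t$ is the $\iota$-image of its value in $E$. By Lemma~\ref{lem:partial}(3), the value of $t$ is not $1$.
\end{proof}

We also need two ways of forcing the kernel of an extension into a verbal filter.

\begin{lemma}\label{lem:absorb}
Let $\W\nsubseteq\W'$ and $B\in\W$. Let $A$ have a least element $0$, and let $\varphi:\W'(B)\to A$ be a gluing map. Then there is an extension $G$ of $A$ by a member of $\W$ such that $A\rtimes_\varphi\W'(B)$ embeds into $\W'(G)$.
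\end{lemma}

\begin{proof}
Put $N=\W'(B)$. Choose $B'\in\W\setminus\W'$ and $d\in\W'(B')$ with $d\ne1$. Define $\psi:B\times B'\to A$ by
\[
\psi(b,b')=\begin{cases}\varphi(b)&\mbox{if }b\in N\mbox{ and }b'=1,\\ 0&\mbox{otherwise.}\end{cases}
\]
Since $N\times\{1\}$ is a filter, $\psi$ is a gluing map. Let $G=A\rtimes_\psi(B\times B')$. By Lemma~\ref{lem:verbal}, $\pi(\W'(G))=N\times\W'(B')$. Hence $\W'(G)$ contains an element of $\pi^{-1}(1,d)$. The only such element is $(0,(1,d))$, and it lies below the whole kernel of $\pi$. Therefore, $\W'(G)$ contains the kernel, and so equals $\pi^{-1}(N\times\W'(B'))$. Its subalgebra $\pi^{-1}(N\times\{1\})$ is isomorphic to $A\rtimes_\varphi N$.
\end{proof}

\begin{lemma}\label{lem:kernel}
Let $\W$ be a proper variety. There is a law $w$ of $\W$ with the following property. For each $A$ with a least element, there is an extension $G$ of $A$ by a member of $\W$ in which some value of $w$ lies below the whole kernel. In particular, $\W(G)\cong A$.
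\end{lemma}

\begin{proof}
Let $X$ be a finite poset of least size with $\Up(X)\notin\W$, and let $w$ be a law of $\W$ that fails in $\Up(X)$. By minimality and Remark~\ref{rem:basic}(4), $X$ has a least element $r$, and $B=\Up(X\setminus\{r\})$ is in $\W$. The algebra $\Up(X)$ is $B$ with a new top added.

If $A$ is trivial, take $G$ trivial. Otherwise define $\varphi:B\to A$ by $\varphi(1)=1$ and $\varphi(b)=0$ for $b\ne1$, and let $G=A\rtimes_\varphi B$. By Lemma~\ref{lem:glue}, $(\{0\}\times B)\cup\{(1,1)\}$ is a subalgebra of $G$ isomorphic to $\Up(X)$. Thus, $w$ takes a value in $\{0\}\times B$, and this value lies below the kernel. It follows that $\W(G)$ contains the kernel. The reverse inclusion holds because $B\in\W$.
\end{proof}

\section{Division, cancellation, and unique factorization}\label{sec:free}

We now derive the main theorem. We first isolate the part of the argument that uses only Lemma~\ref{lem:verbal}, since it will be applied again later. This part follows the pattern of the group case \cite{Neu67} and of Levi's criterion for freeness \cite{Lev44}.

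\begin{definition}
A nontrivial variety is \emph{indecomposable} if it is not a product of two nontrivial varieties. For varieties $\W$ and $\W'$, let $\W:\W'$ be the variety generated by $\{\W'(B)\mid B\in\W\}$.
\end{definition}

The variety $\W:\W'$ is contained in $\W$, and it is trivial iff $\W\subseteq\W'$. By Lemma~\ref{lem:verbal}(3), $\W\subseteq(\W:\W')\W'$.

\begin{definition}
A nonempty set $\M$ of varieties is \emph{admissible} if it satisfies the following conditions, where $\V,\V',\W,\W'$ range over $\M$.
\begin{itemize}
\item[(F1)] $\M$ is closed under products and subvarieties.
\item[(F2)] Each nontrivial member of $\M$ contains $\B$, and no member contains $\B^n$ for all $n$.
\item[(F3)] If $\V\W\subseteq\V'\W'$ and $\W\nsubseteq\W'$, then $\V(\W:\W')\subseteq\V'$.
\item[(F4)] If $\V\W\subseteq\V'\W$, then $\V\subseteq\V'$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:criterion}
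Let $\M$ be admissible and $\V,\V',\W,\W'\in\M$.
\begin{enumerate}
\item If $\V\W\subseteq\V\W'$, then $\W\subseteq\W'$.
\item If $\V\W=\V'\W'$, then there is $\Z\in\M$ such that either $\V'=\V\Z$ and $\W=\Z\W'$, or $\V=\V'\Z$ and $\W'=\Z\W$.
\item $\M$ is a monoid freely generated by its indecomposable members.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $\W\nsubseteq\W'$, then (F2) and (F3) give $\V\B\subseteq\V(\W:\W')\subseteq\V$. By induction, $\B^n\subseteq\V\B^n\subseteq\V$ for all $n$, contradicting (F2).

(2) If $\W=\W'$, then $\V=\V'$ by (F4), and we take $\Z$ trivial. Otherwise, by symmetry, we may assume that $\W\nsubseteq\W'$. Let $\Z=\W:\W'$. By (F3),
\[
\V\W\subseteq\V\Z\W'\subseteq\V'\W'=\V\W,
\]
so these varieties coincide. Now (F4) gives $\V\Z=\V'$, and (1) gives $\W=\Z\W'$.

(3) If $\V\in\M$ is a product of $n$ nontrivial varieties, then these belong to $\M$, and $\B^n\subseteq\V$. Since the powers $\B^n$ increase, (F2) bounds $n$. In a factorization with $n$ as large as possible, all factors are indecomposable.

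For uniqueness, let $\V_1\cdots\V_n=\V'_1\cdots\V'_m$ with all factors indecomposable. If one side is the empty product, then so is the other. Otherwise, by (2), one of $\V_1,\V'_1$ is the other multiplied by some $\Z$. By indecomposability, $\Z$ is trivial, so $\V_1=\V'_1$. We cancel this factor using (1) and proceed by induction.
\end{proof}

\begin{theorem}\label{thm:main}
The proper varieties of Brouwerian algebras form a free monoid. That is, they are closed under products, and each of them is $\V_1\cdots\V_n$ for a unique finite sequence of indecomposable varieties.
\end{theorem}

\begin{proof}
We show that the set of proper varieties is admissible. Condition (F2) is Lemma~\ref{lem:powers}.

For (F4), let $\V\W\subseteq\V'\W$ with $\W$ proper and $\V,\V'$ arbitrary. Let $A\in\V$ have a least element, and take $G$ from Lemma~\ref{lem:kernel}. Then $G\in\V\W\subseteq\V'\W$, so $A\cong\W(G)\in\V'$. By Remark~\ref{rem:basic}(3), $\V\subseteq\V'$.

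For (F1), suppose $\W$ is proper and $\V\W=\Br$. Then $\Br\,\W\subseteq\V\W$, so $\V=\Br$ by the previous paragraph.

For (F3), let $\V\W\subseteq\V'\W'$ and $\W\nsubseteq\W'$, and suppose that $t$ fails in $\V(\W:\W')$. The class $\{\W'(B)\mid B\in\W\}$ is closed under binary direct products by Lemma~\ref{lem:verbal}(2). By Theorem~\ref{thm:local}, $t$ fails in some $A\rtimes_\varphi\W'(B)$ where $B\in\W$ and $A\in\V$ has a least element. By Lemma~\ref{lem:absorb}, $t$ fails in $\W'(G)$ for some $G\in\V\W$. Since $G\in\V'\W'$, we have $\W'(G)\in\V'$, so $t$ fails in $\V'$. Thus, $\V(\W:\W')\subseteq\V'$.

The theorem now follows from Proposition~\ref{prop:criterion}.
\end{proof}

\begin{remark}
There are $2^{\aleph_0}$ varieties of Brouwerian algebras (see \cite{Wro74}). Hence the monoid of all subvarieties of $\Br$ is the free monoid of rank $2^{\aleph_0}$ with a zero adjoined.
\end{remark}

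\section{Heyting case}\label{sec:heyting}

A filter of a Heyting algebra is a Brouwerian algebra, but in general not a Heyting subalgebra. The product therefore becomes an action. For $\V\subseteq\Br$ and $\W\subseteq\HA$, let $\V\W$ be the class of Heyting algebras having a filter in $\V$ with quotient in $\W$. The proof of Lemma~\ref{lem:verbal} applies unchanged, so $\V\W$ is a variety of Heyting algebras and $(\U\V)\W=\U(\V\W)$. We write $\T_0$ for the trivial variety of Heyting algebras. Then $\V\T_0$ consists of the Heyting algebras whose Brouwerian reducts are in $\V$.

\begin{definition}
A variety $\W\ne\HA$ of Heyting algebras is \emph{terminal} if it is not of the form $\V\W'$ with $\V\subseteq\Br$ nontrivial and $\W'\subseteq\HA$.
\end{definition}

\begin{theorem}\label{thm:heyting}
Every variety of Heyting algebras other than $\HA$ can be written uniquely as $\V_1\cdots\V_n\W_0$, where $n\ge0$, the $\V_i$ are indecomposable varieties of Brouwerian algebras, and $\W_0$ is terminal. Conversely, no such product equals $\HA$.
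\end{theorem}

\begin{proof}
If $A$ and $C$ have least elements, then $(0,0)$ is the least element of $A\rtimes_\varphi C$, and $\pi$ preserves it. This element belongs to the copy of $\Up(X)$ in the proof of Lemma~\ref{lem:kernel}. Hence Lemmas~\ref{lem:absorb} and~\ref{lem:kernel} hold when $\W,\W'$ are proper varieties of Heyting algebras. For such varieties, $\W:\W'$ is a variety of Brouwerian algebras, so Theorem~\ref{thm:local} applies to $\V(\W:\W')$ as stated. Consequently, the proofs of (F3), (F4), and Proposition~\ref{prop:criterion}(1,2) remain valid when the right factors $\W,\W'$ are proper varieties of Heyting algebras. As for (F1), it follows that $\V\W\ne\HA$ when $\V$ and $\W$ are proper.

Let $\W\ne\HA$. If $\W=\V_1\cdots\V_n\W_0$ with all $\V_i$ nontrivial, then $\B^n\T_0\subseteq\W$. By Lemma~\ref{lem:powers} and Remark~\ref{rem:basic}(5), this bounds $n$. A factorization with $n$ as large as possible has the required form.

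Suppose $\V\W_0=\V'\W'_0$ with $\V,\V'$ proper and $\W_0,\W'_0$ terminal. By Proposition~\ref{prop:criterion}(2), we may assume that $\V'=\V\Z$ and $\W_0=\Z\W'_0$. Since $\W_0$ is terminal, $\Z$ is trivial. Thus, $\W_0=\W'_0$ and $\V=\V'$, and uniqueness follows from Theorem~\ref{thm:main}.
\end{proof}

\section{Properties shared by a product and its factors}\label{sec:transfer}

Throughout this section, $\V$ is a proper variety of Brouwerian algebras, and $\W$ is a proper variety of either Brouwerian or Heyting algebras. We begin by translating the laws of $\V\W$ into laws of $\V$.

\begin{definition}
Let $t(x_1,\dots,x_n)$ be a term in the signature of $\W$, and let $C$ be the free algebra of $\W$ on $x_1,\dots,x_n$. Write $\bar s$ for the value in $C$ of a subterm $s$ of $t$, and let $L$ be the finite sublattice generated by $1$ and these values. Take a new variable $z$, and a new variable $y_m$ for each meet-irreducible $m\ne1$ of $L$. Let $o$ be the meet of $z$, all $x_i$, and all $y_m$. For $l\in L$, let $p_l=\bigwedge\{y_m\mid l\le m\}$, the empty meet being $1$. For the subterms of $t$, define
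\begin{gather*}
x_i^*=x_i\wedge p_{\bar x_i},\qquad 1^*=1,\qquad 0^*=o,\\
(s\wedge u)^*=s^*\wedge u^*,\qquad (s\vee u)^*=s^*\vee u^*,\\
(s\to u)^*=(s^*\to u^*)\wedge p_{\bar s\to\bar u}.
\end{gather*}
\end{definition}

\begin{proposition}\label{prop:star}
The term $t$ is a law of $\V\W$ iff $t$ is a law of $\W$ and $t^*$ is a law of $\V$. Moreover, suppose that $t^*$ fails in $A$ and that a homomorphism $g:C\to C'$ is one-to-one on $L$. Then $t$ fails in an extension of a principal filter of $A$ by $C'$.
\end{proposition}

\begin{proof}
We prove the last statement first. Fix an assignment refuting $t^*$ in $A$, and identify terms with their values. All these values lie in $\up o$. Meet-irreducibles of $L$ are meet-prime, so $p_{l\wedge l'}=p_l\wedge p_{l'}$. As in Lemma~\ref{lem:partial}(1),
\[
\varphi(c)=o\vee\bigvee\{p_l\mid l\in L,\ g(l)\le c\}
\]
defines a gluing map $C'\to\up o$. Since $g$ is an order-embedding on $L$, we have $\varphi(g(l))=p_l$. Assign $(x_i^*,g(\bar x_i))$ to $x_i$ in $\up o\rtimes_\varphi C'$. By Lemma~\ref{lem:glue}, each subterm $s$ takes the value $(s^*,g(\bar s))$, so $t$ fails. Taking $g$ to be the identity, and recalling that $\W\subseteq\V\W$, we obtain the left-to-right implication.

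Conversely, suppose that $t$ is a law of $\W$ but fails in $\V\W$. Take $E$, $S$, and $f$ as in the proof of Theorem~\ref{thm:local}, with $\W$ in place of $\Z$. The canonical map $h:E\to C$ has kernel $\W(E)$, so \eqref{eq:f} holds. Let $\varphi$ and $\iota$ be given by Lemma~\ref{lem:partial}. In $\up f\in\V$, assign $x_i\vee f$ to $x_i$, $\varphi(m)$ to $y_m$, and $f$ to $z$. Each $l\in L$ is the meet of the meet-irreducibles above it, so $p_l$ takes the value $\varphi(l)$. Also, $o$ takes the value $f$. By induction, $s^*$ evaluates to the first coordinate of the $\iota$-image of the value of $s$ in $E$. For $s=t$, this image is not $1$, while its second coordinate is $\bar t=1$. Thus, $t^*$ fails in $\V$.
\end{proof}

A variety has the \emph{finite model property} if it is generated by its finite members. Its \emph{degree} is the Turing degree of its set of laws.

\begin{theorem}\label{thm:transfer}
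Let $\V$ and $\W$ be as above.
\begin{enumerate}
\item $\V\W$ has the finite model property iff both $\V$ and $\W$ have it.
\item The degree of $\V\W$ is the join of the degrees of $\V$ and $\W$. In particular, $\V\W$ is decidable iff both $\V$ and $\W$ are.
\item If $\V\W$ is finitely based, then so are $\V$ and $\W$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first record a consequence of cancellation. Suppose $\V'\W'=\V\W$, where either $\V'\subseteq\V$ and $\W'\subseteq\W$, or $\V'\supseteq\V$ and $\W'\supseteq\W$. Then $\V\W'$ lies between these two equal products. Hence $\W'=\W$, and then $\V'=\V$.

(1) Suppose both factors have the finite model property and $t$ fails in $\V\W$. If $t$ fails in $\W$, then it fails in a finite member of $\W\subseteq\V\W$. Otherwise $t^*$ fails in a finite $A\in\V$. There is a homomorphism from $C$ to a finite $C'\in\W$ that is one-to-one on $L$. By Proposition~\ref{prop:star}, $t$ fails in a finite member of $\V\W$.

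Conversely, let $\V'$ and $\W'$ be generated by the finite members of $\V$ and $\W$. Every finite member of $\V\W$ is in $\V'\W'$. So if $\V\W$ has the finite model property, then $\V'\W'=\V\W$, which gives $\V'=\V$ and $\W'=\W$.

(2) Given the laws of $\W$, we can compute $L$ and $t^*$ from $t$. By Proposition~\ref{prop:star}, the degree of $\V\W$ is at most the join of the two degrees.

For terms $v(x_1,\dots,x_n)$ and $u$ in disjoint variables, where $v$ is Brouwerian, put
\[
v[u]=v(x_1\vee u,\dots,x_n\vee u).
\]
Then $v[u]$ is a law of an algebra iff $v$ is a law of $\up a$ for every value $a$ of $u$. In particular, if $v$ is a law of $\V$ and $u$ is a law of $\W$, then $v[u]$ is a law of $\V\W$.

Take $w$ from Lemma~\ref{lem:kernel}. If $v$ fails in $\V$, then it fails in some $A\in\V$ with a least element, and so $v[w]$ fails in the corresponding $G\in\V\W$. Thus, $v\mapsto v[w]$ reduces the laws of $\V$ to those of $\V\W$.

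Next let $X$ be a finite poset of least size with $\Up(X)\notin\V$, and let $v$ be a law of $\V$ failing in $\Up(X)$. Put $M=\max X$ and $A=\Up(X\setminus M)$, so $A\in\V$. Suppose a term $u$ takes a value $b\ne1$ in some $B\in\W$. Define a gluing map $\varphi:B^M\to A$ by
\[
\varphi(c)=\{x\in X\setminus M\mid c_m=1\mbox{ for all }m\in M\mbox{ with }x\le m\}.
\]
In $G=A\rtimes_\varphi B^M\in\V\W$, the only element projecting to $(b,\dots,b)$ is $a=(\varnothing,(b,\dots,b))$. So $a$ is a value of $u$. The Brouwerian subalgebra $\pi^{-1}(\{b,1\}^M)$ is contained in $\up a$, and it is isomorphic to $\Up(X)$ via $(U,c)\mapsto U\cup\{m\mid c_m=1\}$. Hence $v[u]$ fails in $G$. Thus, $u\mapsto v[u]$ reduces the laws of $\W$ to those of $\V\W$.

(3) Write $\V=\bigcap_n\V_n$ and $\W=\bigcap_n\W_n$ with decreasing sequences of finitely based varieties. Suppose $A\in\bigcap_n\V_n\W_n$. For $m\ge n$ we have $\W_n(A)\subseteq\W_m(A)\in\V_m$, so $\W_n(A)\in\V$. Since $\W(A)$ is the directed union of the $\W_n(A)$, it belongs to $\V$. Therefore, $\V\W=\bigcap_n\V_n\W_n$. If $\V\W$ is finitely based, then by compactness $\V\W=\V_n\W_n$ for some $n$. Hence $\V=\V_n$ and $\W=\W_n$.
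\end{proof}

The converse of (3) is refuted in Theorem~\ref{thm:nfb}.

\section{Modal case}\label{sec:modal}

A \emph{generalized interior algebra} \cite{Blo76} is a member $(A,\wedge,\vee,\Rightarrow,1)$ of $\B$ with a unary operation $\Box$ that preserves $\wedge$ and $1$ and satisfies $\Box\Box a=\Box a\le a$. The \emph{open} elements $a=\Box a$ form a Brouwerian algebra $A^\circ$, with $a\to b=\Box(a\Rightarrow b)$. Congruences correspond to the filters closed under $\Box$, and in this section ``filter'' has this meaning. Remark~\ref{rem:basic}(1--3) holds with $\Rightarrow$ in place of $\to$ and with principal filters generated by open elements. Hence so does Lemma~\ref{lem:verbal}, and we obtain the monoid studied in \cite{BK78}.

For a finite poset $X$, let $\Pow(X)$ be its powerset, where $\Box U$ is the largest upset contained in $U$. Let $\mathbf{Grz}$ be the variety generated by these algebras. It is not locally finite because $\Pow(X)^\circ=\Up(X)$ and $\Br$ is not locally finite. From now on in this section, $\B$ is the variety generated by the two-element generalized interior algebra.

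\begin{theorem}\label{thm:modal}
The varieties of generalized interior algebras that do not contain $\mathbf{Grz}$ form a free monoid.
\end{theorem}

\begin{proof}
We verify admissibility. Condition (F2) is proved as Lemma~\ref{lem:powers}, using the subalgebras $\{\Box a,1\}$ and the algebras $\Pow(X)$.

For a gluing map $\varphi:C^\circ\to A^\circ$, let $A\rtimes_\varphi C$ be $A\times C$ with coordinatewise $\wedge,\vee,\Rightarrow,1$ and with
\[
\Box(a,c)=(\Box a\wedge\varphi(\Box c),\ \Box c).
\]
This operation preserves $\wedge$ and $1$ and is deflationary. It is idempotent because $\varphi$ takes open values. So $A\rtimes_\varphi C$ is an extension of $A$ by $C$.

We claim that Theorem~\ref{thm:local} holds. Choose $E$, $S$, and $h$ as in its proof, with $\Rightarrow$ in place of $\to$. Let $f$ be the meet of those $\Box(x\Rightarrow y)$ with $x,y\in S$ that lie in $\Z(E)$. Lemma~\ref{lem:partial}(1) applies to $h:E^\circ\to C^\circ$, $S\cap E^\circ$, and $f$, and gives $\varphi:C^\circ\to(\up f)^\circ$. The map $\iota(x)=(x\vee f,h(x))$ preserves $\wedge,\vee,\Rightarrow,1$. As before, if $x\in S$ and $\iota(x)=1$, then $x=1$. Let $x,\Box x\in S$. Since $f\le\Box(x\vee f)$, the first coordinate of $\Box\iota(x)$ is
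\[
\Box(x\vee f)\wedge\big(f\vee\Box(f\Rightarrow\Box x)\big)=f\vee\Box\big((x\vee f)\wedge(f\Rightarrow\Box x)\big).
\]
As $\Box x\le(x\vee f)\wedge(f\Rightarrow\Box x)\le x$, this equals $f\vee\Box x$. Thus, $\Box\iota(x)=\iota(\Box x)$, and the claim follows.

Lemma~\ref{lem:absorb} holds as well. Take $d$ open, and define $\psi$ on $(B\times B')^\circ$ by the same formula. The filter $\W'(G)$ contains some $(a,(1,d))$, and hence contains $\Box(a,(1,d))=(0,(1,d))$. The rest of the proof is unchanged. Condition (F3) now follows as in Theorem~\ref{thm:main}.

Finally, let $\mathbf{Grz}\nsubseteq\W$. A finite poset $X$ of least size with $\Pow(X)\notin\W$ has a least element $r$, and $B=\Pow(X\setminus\{r\})\in\W$. For nontrivial $A$ with a least element, define $\varphi:B^\circ\to A^\circ$ as in Lemma~\ref{lem:kernel} and let $G=A\rtimes_\varphi B$. The subalgebra $\{0,1\}\times B$ is isomorphic to $\Pow(X)$. So $\W(G)$ contains an open element of this subalgebra other than the top. Such an element has first coordinate $0$, and therefore $\W(G)\cong A$. This gives (F4) as before.

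If $A=\Pow(Y)$ with $Y$ finite, then $G\cong\Pow(Y')$, where $Y'$ is obtained by placing all of $Y$ below all of $X\setminus\{r\}$. Thus, $\Pow(Y)\notin\V$ implies $\Pow(Y')\notin\V\W$, which gives (F1).
\end{proof}

\begin{remark}
Some restriction is necessary here. Let $K$ be the four-element algebra whose only open elements are its bounds. The usual Jankov formula shows that there is a largest variety $\mathbf N$ not containing $K$. Since $K$ is simple, $K\notin\mathbf N\mathbf N$. So $\mathbf N$ is a nontrivial proper idempotent (cf.~\cite{BK78}).
\end{remark}

\section{Residuated case}\label{sec:res}

In this section, a \emph{residuated lattice} is an algebra $(A,\wedge,\vee,\cdot,\to,1)$ where $(A,\wedge,\vee)$ is a lattice with top $1$, $(A,\cdot,1)$ is a commutative monoid, and $ab\le c$ iff $a\le b\to c$. Congruences correspond to the filters closed under multiplication, and ``filter'' now has this meaning \cite{GJKO07}. Filters are subalgebras, a filter of a filter is a filter, and Lemma~\ref{lem:verbal} holds with the same proof.

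A variety is \emph{$n$-potent} if it satisfies $x^{n+1}=x^n$, and \emph{potent} if it is $n$-potent for some $n\ge0$. The potent varieties correspond to the logics with a deduction theorem (see \cite{GJKO07}). Each member of a potent variety is the directed union of its filters $\up e$ with $e$ idempotent. Products are now formed among all residuated lattices. An extension of a Brouwerian algebra by a Brouwerian algebra need not be Brouwerian, so this product differs from that of Section~\ref{sec:products}.

Since distributivity is no longer available, we need a different gluing.

\begin{lemma}\label{lem:resglue}
Let $H$ and $C$ be residuated lattices, and let $\sigma:C\to H$ be an order-preserving map with $\sigma(c)\sigma(d)\le\sigma(cd)$ and $\sigma(1)\sigma(c)=\sigma(c)$. Put $e=\sigma(1)$ and $\tau(c)=e\to\sigma(c)$. Then
\[
H\rtimes_\sigma C=\{(a,c)\mid\sigma(c)\le a\le\tau(c)\},
\]
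ordered coordinatewise, is an extension of $\up e$ by $C$ with the operations
\begin{align*}
(a,c)\wedge(b,d)&=(a\wedge b\wedge\tau(c\wedge d),\ c\wedge d),\\
(a,c)\vee(b,d)&=(a\vee b\vee\sigma(c\vee d),\ c\vee d),\\
(a,c)\cdot(b,d)&=(ab\vee\sigma(cd),\ cd),\\
(a,c)\to(b,d)&=((a\to b)\wedge\tau(c\to d),\ c\to d).
\end{align*}
\end{lemma}

\begin{proof}
The element $e$ is idempotent, $\tau$ is order-preserving, and $e\tau(c)\le\sigma(c)\le\tau(c)$. Therefore,
\[
\sigma(c)\tau(d)=\sigma(c)e\tau(d)\le\sigma(cd)\quad\mbox{and}\quad e\tau(c)\tau(d)\le\sigma(c)\tau(d)\le\sigma(cd).
\]
The latter gives $\tau(c)\tau(d)\le\tau(cd)$, so multiplication is well defined. Implication is well defined because $\sigma(c\to d)a\le\sigma((c\to d)c)\le\sigma(d)\le b$. Monotonicity of $\sigma$ and $\tau$ shows that the first two formulas give meets and joins.

Multiplication is commutative with unit $(1,1)$. Since $\sigma(cd)\tau(y)\le\sigma(cdy)$, the product of $(a,c)(b,d)$ with $(x,y)$ is $(abx\vee\sigma(cdy),cdy)$, which gives associativity. We have $(x,y)(a,c)\le(b,d)$ iff $yc\le d$ and $xa\le b$, because $yc\le d$ implies $\sigma(yc)\le b$. As $x\le\tau(y)$, this is equivalent to $(x,y)\le(a,c)\to(b,d)$. The second projection is an onto homomorphism with kernel $\up e\times\{1\}\cong\up e$.
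\end{proof}

In the next proof, finite sublattices are replaced by finite sets closed under $\vee$ and $\cdot$, as is common in proofs of the finite embeddability property (cf.~\cite{BvA02}).

\begin{theorem}\label{thm:res}
The potent varieties of residuated lattices form a free monoid.
\end{theorem}

\begin{proof}
We again verify admissibility, where $\B$ is generated by the two-element residuated lattice.

(F1) Let $\V$ be $m$-potent, $\W$ be $n$-potent, and $x\in A\in\V\W$. The element $f=x^n\to x^{n+1}$ lies in $\W(A)$, and it satisfies $x\le f$ and $x^nf\le x^{n+1}$. Therefore,
\[
x^{n+m}\le x^nf^m=x^nf^{m+1}\le x^{n+m+1},
\]
and $\V\W$ is $(n+m)$-potent.

(F3) Let $\V\W\subseteq\V'\W'$ and $\W\nsubseteq\W'$. Put $\Z=\W:\W'$, and suppose that $t$ fails in $\V\Z$. Let $E$ be the free algebra of $\V\Z$ on the variables of $t$. Let $S$ be the closure under $\vee$ and $\cdot$ of $1$ and the values of the subterms of $t$. By (F1), $E$ is potent, so $S$ is finite. As in Theorem~\ref{thm:local}, there are $B\in\W$ and a homomorphism $h:E\to N=\W'(B)$ such that, for $x,y\in S$, $h(x)\le h(y)$ implies $x\to y\in\Z(E)$. Let $e$ be a positive idempotent power of the product of those $x\to y$ with $x,y\in S$ that lie in $\Z(E)$. Then $\up e\in\V$, and $h(x)\le h(y)$ implies $ex\le ey$ for $x,y\in S$.

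Let $H$ be $E$ with a new least element $\bot$ that is a zero for multiplication. Then $E$ is a subalgebra of $H$ and $e\to\bot=\bot$. Choose $B'\in\W\setminus\W'$, and define $\sigma:B\times B'\to H$ by
\[
\sigma(c)=\bigvee\{ex\mid x\in S,\ (h(x),1)\le c\},
\]
the empty join being $\bot$. Since $S$ contains $1$ and is closed under multiplication, $\sigma$ satisfies the hypotheses of Lemma~\ref{lem:resglue}, with $\sigma(1)=e$. Thus, $G=H\rtimes_\sigma(B\times B')$ is in $\V\W$.

For $x\in S$ we have $\sigma(h(x),1)=ex\le x\le e\to ex$, so $\iota(x)=(x,(h(x),1))$ is in $G$. If $\circ$ is one of the binary operations and $x,y,x\circ y\in S$, then $\iota(x\circ y)\in G$, so the correction by $\sigma$ or $\tau$ in Lemma~\ref{lem:resglue} has no effect. Hence $\iota(x)\circ\iota(y)=\iota(x\circ y)$, and $t$ fails in $\pi^{-1}(N\times\{1\})$. If $1\ne d\in\W'(B')$, then the only element of $\pi^{-1}(1,d)$ is $(\bot,(1,d))$. As in Lemma~\ref{lem:absorb}, it follows that $\pi^{-1}(N\times\{1\})\subseteq\W'(G)\in\V'$. So $t$ fails in $\V'$.

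(F4) Let $n$ be least such that $\W$ is $n$-potent, and let $A$ have a least element $0$. As in Theorem~\ref{thm:main}, it is enough to find an extension $G$ of $A$ by a member of $\W$ with $\W(G)\cong A$. If $n=0$, then $\W$ is trivial and we take $G=A$. Otherwise there are $B\in\W$ and $b\in B$ with $1>b>\dots>b^n=b^{n+1}$. On $H=\{0,\dots,n\}\times A$, put $(k,a)\le(l,a')$ iff $k>l$, or $k=l$ and $a\le a'$. Define
\[
(k,a)(l,a')=\begin{cases}(k+l,aa')&\mbox{if }k+l\le n,\\ (n,0)&\mbox{otherwise.}\end{cases}
\]
Then $H$ is a residuated lattice with unit $(0,1)$. The implication $(k,a)\to(l,a')$ is $(l-k,a\to a')$ if $k\le l$, and is the unit otherwise.

For $c\in B$, let $k(c)$ be the least $k\le n$ with $b^k\le c$, or $n$ if there is no such $k$. The function $k$ is order-reversing, $k(cd)\le k(c)+k(d)$, and $k(b^j)=j$ for $j\le n$. So $\sigma(c)=(k(c),0)$ satisfies the hypotheses of Lemma~\ref{lem:resglue}, with $e=(0,0)$, $\up e\cong A$, and $\tau(c)=(k(c),1)$. In $G=H\rtimes_\sigma B$, the element $g=((1,1),b)$ satisfies
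\[
g^n=((n,1),b^n),\qquad g^{n+1}=((n,0),b^n),\qquad g^n\to g^{n+1}=(e,1).
\]
Since $x^n\to x^{n+1}$ is a law of $\W$, the filter $\W(G)$ is the whole kernel.

(F2) If $x\ne1$ in an $n$-potent algebra, then $\{x^n,1\}$ is a two-element subalgebra. Taking $A$ to have two elements in the proof of (F4), we see that if $n$ is least such that $\W$ is $n$-potent, then $\B\W$ is not $n$-potent. By induction, $\B^{n+1}$ is not $n$-potent. So no potent variety contains all powers of $\B$.
\end{proof}

We do not know whether all proper varieties of residuated lattices form a free monoid.

\section{Examples}\label{sec:examples}

We return to Brouwerian and Heyting algebras.

\begin{example}
A product of two nontrivial varieties contains $\B^2$. By Lemma~\ref{lem:powers}, it then contains $\Up(F_k)$ for every $k$, where $F_k$ consists of a root and $k$ maximal points. So every nontrivial variety omitting some $\Up(F_k)$ is indecomposable. This applies to the variety $\mathbf{BW}_n$ generated by the algebras $\Up(X)$ with $X$ finite, rooted, and of width at most $n$, since the bounded width axiom fails in $\Up(F_{n+1})$ (see \cite{CZ97}). By Theorem~\ref{thm:main}, distinct words in $\mathbf{BW}_1,\mathbf{BW}_2,\dots$ define distinct varieties. By Theorem~\ref{thm:transfer}, all of these have the finite model property.
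\end{example}

\begin{example}
The variety of Boolean algebras has the factorization $\B\T_0$. In contrast, the variety $\mathbf{KC}$ of Heyting algebras satisfying $\neg x\vee\neg\neg x=1$ is terminal. Indeed, suppose $\mathbf{KC}=\V\W$ with $\V$ nontrivial. If $\W$ is nontrivial, then $\Up(F_2)\in\mathbf{KC}$, which is false. If $\W=\T_0$, then $\V$ contains $\Up(X)$ for every finite $X$ with a greatest element. By Remark~\ref{rem:basic}(4,5), this gives $\V=\Br$ and $\mathbf{KC}=\HA$, which is also false.
\end{example}

Our last example shows that products do not preserve finite bases. Let $\mathbf L$ be the variety of Brouwerian algebras defined by the law $\lambda(x,y)=(x\to y)\vee(y\to x)$. Let $P$ be the five-element poset with $p<q<l_1,l_2,l_3$, where $l_1,l_2,l_3$ are maximal. We use two standard facts about finite algebras (see \cite{Jan63,CZ97}).
\begin{itemize}
\item There is a Brouwerian term $\chi$, the Jankov formula of $\Up(P)$, that fails in $A$ iff $\Up(P)$ embeds into a homomorphic image of $A$.
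\item For finite $Y$, the homomorphic images of $\Up(Y)$ correspond to the upsets of $Y$. Its Heyting subalgebras correspond to the onto p-morphisms from $Y$, that is, to the onto maps $g$ with $g(\up x)=\up g(x)$.
\end{itemize}
A finite Brouwerian subalgebra is a Heyting subalgebra of the filter generated by its least element. Therefore, $\chi$ fails in $\Up(Y)$ iff some downset of an upset of $Y$ has a p-morphism onto $P$. Let $\mathbf J$ be the variety defined by $\chi$.

\begin{theorem}\label{thm:nfb}
The varieties $\mathbf J$ and $\mathbf L$ are finitely based, but $\mathbf J\mathbf L$ is not.
\end{theorem}

\begin{proof}
Let $\lambda_m$ be the meet of $m$ copies of $\lambda$ in disjoint variables. The filter $\mathbf L(A)$ is the directed union of the filters $\up a$, where $a$ is a value of some $\lambda_m$. In the notation of the proof of Theorem~\ref{thm:transfer}, $\mathbf J\mathbf L$ is thus defined by the laws $\chi[\lambda_m]$, each of which implies the preceding ones. By compactness, it suffices to find for each $m$ an algebra outside $\mathbf J\mathbf L$ of which $\chi[\lambda_m]$ is a law.

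Fix $k>4^m$. Let $D$ be the poset with points $r,u_1,u_2$, and points $z_\alpha,e_\alpha$ for each two-element subset $\alpha$ of $\{1,\dots,k\}$, ordered by
\[
r<z_\alpha<e_\alpha,u_1,u_2.
\]
Sending $r,z_\alpha,u_1,u_2,e_\alpha$ to $p,q,l_1,l_2,l_3$, respectively, gives a p-morphism onto $P$. So $\Up(D)\notin\mathbf J$.

We claim that $\Up(Y)\in\mathbf J$ whenever $Y$ is a downset of $D$ missing some $e_\alpha$. Otherwise there is an onto p-morphism $g:Y'\to P$, where $Y'$ is a downset of an upset of $Y$. There are $a<b$ in $Y'$ with $g(a)=p$ and $g(b)=q$, and above $b$ there are points of $Y'$ mapped to each of $l_1,l_2,l_3$. This forces $a=r$ and $b=z_\beta$ for some $\beta$. It also forces $u_1,u_2$ to lie in $Y'$ and to have distinct maximal images. The set $Y'$ is convex in $D$ and $r<z_\alpha<u_1$, so $z_\alpha\in Y'$. The upset of $z_\alpha$ in $Y'$ is $\{z_\alpha,u_1,u_2\}$. Its image is a principal upset of $P$ with at most three elements, two of which are maximal. There is no such upset, and the claim follows.

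Let $X$ be obtained from $D$ by adding maximal points $v_1,\dots,v_k$, with $e_\alpha<v_i$ for $i\in\alpha$ and $u_1,u_2<v_i$ for all $i$. Every value of $\lambda$ in $\Up(X)$ contains all $v_i$. Each $x\in D$ is below two distinct points $v_i,v_j$, and then $x\notin\lambda(\{v_i\},\{v_j\})$. Therefore, $\mathbf L(\Up(X))$ is the filter generated by $\{v_1,\dots,v_k\}$, which is isomorphic to $\Up(D)$. Thus, $\Up(X)\notin\mathbf J\mathbf L$.

Now let $U$ be the value of $\lambda_m$ at some $2m$ upsets of $X$. Since $k>2^{2m}$, there are distinct $v_i,v_j$ that belong to exactly the same ones among these upsets. Put $\alpha=\{i,j\}$. The intersections of these upsets with $\up e_\alpha$ lie in the chain $\varnothing\subset\{v_i,v_j\}\subset\up e_\alpha$, so $e_\alpha\in U$. Hence $X\setminus U$ is a downset of $D$ missing $e_\alpha$. By the claim, the filter generated by $U$ belongs to $\mathbf J$. Consequently, $\chi[\lambda_m]$ is a law of $\Up(X)$.
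\end{proof}

The same proof applies when $\mathbf L$ is taken to be the variety of Heyting algebras defined by $\lambda$.

\end{document}
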